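# Gate-enhanced quantum sensing of paramagnetic ions in liquids with spin qubits in hexagonal boron nitride

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin defects in hexagonal boron nitride (hBN) can detect paramagnetic ions, but they respond only to ions within a few nanometers of the surface. Reported Gd³⁺ detection levels are millimolar for nanosheets and micromolar for nanotube meshes. Here we show theoretically that a DC bias on the microwave stripline under a nanosheet enables sub-nanomolar detection at low ionic strength. We first prove a lower bound on the signal in the point-counterion model, including image charges and all ionic correlations. With a gate field of 0.78 V/nm and 10 µM of monovalent salt, 0.1 nM Gd³⁺ relaxes the spins at least as strongly as 2 mM does without the gate. In mean-field theory the bound rises to 10 mM. We then show that diffusion delivers these signals from a 0.21 nM solution within 1000 s. Finally, we find that a gated sensor with ordinary photon counting outperforms an ungated sensor with perfect spin readout. These results are predictions and have not been tested experimentally.

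---

Optically addressable spins can measure magnetic noise on the nanometer scale under ambient conditions [1]. The negatively charged boron vacancy ($V_B^-$) in hBN [2] is well suited to this task, since it keeps its spin properties as little as 3.5 nm below the surface [3]. Paramagnetic ions in water are important targets because of their roles in metabolism, catalysis and medical imaging. Their fluctuating spins shorten the relaxation time $T_1$ of a nearby defect [4].

Gao *et al.* [5] detected Gd³⁺ in water with an hBN nanosheet on a gold stripline. They resolved a change of $T_1$ at 0.5–1 M and a change of optically detected magnetic resonance (ODMR) contrast at 10 mM. Robertson *et al.* [6] reported related measurements with hBN nanopowder. Rizzato *et al.* [7] later reached the low micromolar range with a boron nitride nanotube mesh, the best boron nitride result known to us. Nanodiamonds have reached the nanomolar range, with a response explained by spontaneous adsorption [8], and new control schemes have shortened acquisition times [9]. However, better spin control cannot supply missing ions. At 1 nM, a sensing volume of (10 nm)³ contains an ion less than one millionth of the time.

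A charged surface can supply them. The preference of an electric double layer for multivalent ions is a classical result of mean-field theory [10,11], and paramagnetic probes have long been used to measure surface potentials [12]. Diamond sensors have detected Mn²⁺ adsorbed on their surface [13] or gathered by nucleic acids [14]. In these sensors the enrichment is set by surface chemistry. It is also difficult to predict for Gd³⁺, because mean-field theory is unreliable for trivalent ions.

Here we use the hBN as both the spin host and a gate dielectric, which makes the enrichment large and switchable. We prove a bound on the resulting relaxation signal that needs no mean-field approximation. Combined with ion transport and photon shot noise, it predicts detection at 0.21 nM. This is about seven orders of magnitude below the level of Ref. [5] and four below that of Ref. [7].

The proposed device is a modification of the one in Ref. [5]. The stripline is buried in a thick insulator, except for a flat gold post of radius $R=1$ µm that touches the underside of the nanosheet. The liquid is grounded, and a bias tee adds a negative voltage to the microwave line. The post then carries $\sigma$ negative elementary charges per unit area. We take $\sigma=0.15$ nm⁻², which corresponds to 0.78 V/nm for an hBN permittivity of 3.5, or 27 V across a 35 nm flake. Only about 1% of this voltage drops in the liquid, so we treat $\sigma$ as independent of the solution. One measures $T_1$ with the surface uncharged, applies the bias for a time $t$, and measures $T_1$ again with the bias on.

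Let $x\ge0$ be the height of an ion above its plane of closest approach, which lies $b=0.4$ nm from the hBN. The defects lie a distance $d$ below that plane. Thus $d=6.8$ nm for the sensor of Ref. [5], and $d=3.9$ nm for the 3.5 nm deep defects of Ref. [3]. The dipolar noise of one ion falls as the sixth power of distance, so that of a sheet of ions falls as $(d+x)^{-4}$. Ions cross the sensing volume in about 0.1 µs, much less than $T_1$, so only their mean density $n_3(x)$ matters. The added relaxation rate is

$$
\Gamma_{\rm Gd}=r\,c_{\rm app},\qquad c_{\rm app}=\int_0^\infty p(x)\,n_3(x)\,dx,\qquad p(x)=\frac{3d^3}{(d+x)^4}. \tag{1}
$$

Since $\int p\,dx=1$, the apparent concentration $c_{\rm app}$ is the uniform concentration that would give the same signal. For a bulk Gd³⁺ concentration $c$, we define the gain as $G=c_{\rm app}/c$.

The gain does not depend on the relaxivity $r$, which we take from experiment. Reference [5] found $\Gamma_{\rm Gd}=15.8\pm3.8$ ms⁻¹ at 1 M. The noise spectral density is proportional to $\omega/(\omega^2+\omega_0^2)$, where $\omega_0=2\pi\times3.47$ GHz and the Gd³⁺ fluctuation rate $\omega$ falls from $127\times10^9$ s⁻¹ at 1 M to $50\times10^9$ s⁻¹ in dilute solution [4,5]. This gives $r\approx35$ s⁻¹mM⁻¹ at $d=6.8$ nm and, by $d^{-3}$ scaling, 180 s⁻¹mM⁻¹ at $d=3.9$ nm. We neglect the increase of $\omega$ inside the layer. It would lower $r$ by about 16% at the Gouy–Chapman contact density of 0.17 M.

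We describe the layer with the point-counterion model used in strong-coupling theory [15,16]. Cations of valence $z=1,2,3$ exchange with a reservoir at activities $c_1$, $c_2$ and $c_3=c$, and Gd³⁺ is the only trivalent species. Anions are repelled by the gate and are omitted. At 10 µM of salt, their Gouy–Chapman share of the screening charge is below 1%, and activities equal concentrations to within 4%.

In a laterally periodic cell of area $A$, let ion $i$ have valence $z_i$, height $x_i$ and lateral position $\mathbf u_i$, and let $Q=\sum_i z_i$. In units of $k_BT$, the energy is $H=H_{\rm g}+H_0+H_1+H_{\rm im}$, where

$$
\begin{aligned}
H_0&=2\pi \ell_B A\int_0^\infty \hat s(x)^2\,dx,\qquad \hat s(x)=\frac1A\sum_{i:\,x_i>x}z_i,\\
H_1&=\frac{2\pi \ell_B}{A}\sum_{i<j}z_iz_j\sum_{\mathbf k\ne0}\frac{e^{-k|x_i-x_j|}}{k}\,e^{i\mathbf k\cdot(\mathbf u_i-\mathbf u_j)},\\
H_{\rm im}&=\frac{\pi \ell_B\Delta}{A}\sum_{\mathbf k\ne0}\frac1k\Big|\sum_i z_i\,e^{-k(x_i+b)}e^{i\mathbf k\cdot\mathbf u_i}\Big|^2 .
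\end{aligned}\tag{2}
$$

The gate term $H_{\rm g}$ consists of a capacitive energy proportional to $Q^2/A$ and a voltage term linear in $Q$. It sets the mean of $\hat\sigma=Q/A$ to $\sigma$. The term $H_0$ is the energy of the laterally averaged field, $H_1$ is the rest of the direct Coulomb interaction, and $H_{\rm im}\ge0$ is the image energy of a dielectric half-space.

We use the Bjerrum length $\ell_B=0.71$ nm and dielectric contrast $\Delta=0.9$, and take $A\to\infty$. An ion then has self-image energy $z^2U(x)$, where $U(x)=\Delta\ell_B/[4(x+b)]$ and $U(0)\le0.4$. The Gouy–Chapman length is $\lambda=1/(2\pi\ell_B\sigma)=1.49$ nm.

Our main result is that, for any composition of the solution, the equilibrium signal in this model obeys

$$
3c_{\rm app}+c_1\,(J_1^2\,G)^{1/3}+2c_2\,(J_2\,G^2)^{1/3}\ \ge\ \bar\rho\ \ge\ 0.846\,\sigma\,p(\Lambda). \tag{3}
$$

Here $\bar\rho=\int p\sum_z z\,n_z\,dx$ is the ionic charge density weighted by the sensor response, and $J_z=\int p\,e^{3zU}dx$. The length $\Lambda$ is any number satisfying $\Lambda\ge d/9$ and

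$$
\Lambda\ \ge\ \lambda\,\frac{\kappa+\ell_B^2\sigma/g}{1-1/\alpha},\qquad \kappa=\max_{z=1,2,3}\Big[\frac{\ln\alpha}{z}+z\,\big(g+U(0)\big)\Big], \tag{4}
$$

for some $\alpha>1$ and $g>0$. The second inequality in Eq. (3) says that much of the screening charge lies within range of the spins. The first says that other cations cannot supply this charge unless Gd³⁺ is strongly enriched.

To prove the first inequality, we use Widom's insertion identity [17]. Adding an ion of valence $z$ at a given point changes $H$ by $-z\hat\psi+z^2U_A(x)$. Here $-\hat\psi$ is the fluctuating potential of the gate and all other ions, and the self-energy $U_A$ tends to $U$ uniformly on $0\le x\le\sqrt A$. Ions beyond that range contribute at most $\sigma p(\sqrt A)\to0$ to $\bar\rho$. We may therefore work on this range and replace $U_A$ by $U$ in the limit. The identity reads

$$
n_z(x)=c_z\,e^{-z^2U(x)}\big\langle e^{z\hat\psi}\big\rangle ,
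$$

with the same grand-canonical average for every $z$. Jensen's inequality gives $\langle e^{z\hat\psi}\rangle\le\langle e^{3\hat\psi}\rangle^{z/3}$, and hence

$$
\frac{n_z(x)}{c_z}\le e^{z(3-z)U(x)}\Big(\frac{n_3(x)}{c}\Big)^{z/3}. \tag{5}
$$

Mean-field theory makes Eq. (5) an equality, so correlations can only increase the preference for Gd³⁺. We multiply by $p$, integrate, and apply Hölder's inequality with exponents $3/(3-z)$ and $3/z$:

$$
\int p\,n_z\,dx\le c_z\,J_z^{\,1-z/3}\,G^{z/3},\qquad z=1,2.
$$

Summing the charges of the three species proves the first inequality.

For the second inequality, we begin with a lower bound on $H_1$, following Onsager's positivity argument [18]. Split $\ell_B/w$, where $w$ is the distance between two ions, into $\ell_B\,{\rm erf}(\mu w)/w$ and $\ell_B\,{\rm erfc}(\mu w)/w$, with $\mu=\sqrt\pi g/\ell_B$. Each part enters $H_1$ in periodized form with its lateral average removed.

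The first part has the positive Fourier transform $4\pi\ell_Be^{-K^2/4\mu^2}/K^2$. It stays positive definite when the $\mathbf k=0$ modes are removed, and its value at the origin tends to $2\mu\ell_B/\sqrt\pi=2g$. Its sum over pairs is therefore at least $-(g+o(1))\sum_i z_i^2$. The second part is pointwise positive, and its lateral average at height difference $x$ is

$$
\frac{2\pi\ell_B}{A}\int_{|x|}^\infty{\rm erfc}(\mu w)\,dw\le\frac{2\ell_B^2}{gA}.
$$

Since $\sum_{i<j}z_iz_j\le Q^2/2$, every configuration satisfies

$$
H_1\ge-\big(g+o(1)\big)\sum_i z_i^2-\frac{\ell_B^2Q^2}{gA}. \tag{6}
$$

Next, fix the number of ions of each species, with $\mathcal N$ ions in total, so that $H_{\rm g}$ is constant. We form a trial state from the Gibbs state by dividing all heights by $\alpha$ and redrawing all lateral positions independently and uniformly. This lowers the entropy by at most $\mathcal N\ln\alpha$. It divides $H_0$ by $\alpha$, makes the mean of $H_1$ zero, and leaves a mean image energy of at most $(U(0)+o(1))\sum_i z_i^2$. The Gibbs state minimizes the free energy, so its averages obey

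$$
(1-1/\alpha)\langle H_0\rangle+\langle H_1\rangle+\langle H_{\rm im}\rangle\le\mathcal N\ln\alpha+\big(U(0)+o(1)\big)\sum_i z_i^2 .
$$

Equation (6) and $H_{\rm im}\ge0$ now give

$$
(1-1/\alpha)\langle H_0\rangle\le Q\,\big[\kappa+o(1)+\ell_B^2\hat\sigma/g\big].
$$

Let $q(x)=\hat s(x)/\hat\sigma\in[0,1]$ be the fraction of the charge above height $x$, with $q=0$ for an empty cell. Then $H_0=2\pi\ell_BQ\hat\sigma\int q^2dx$. After division by $Q$, the bound is affine in $\hat\sigma$, so we can average over particle numbers. As $A\to\infty$,

$$
\Big\langle\hat\sigma\int_0^\infty q^2\,dx\Big\rangle\le\sigma\Lambda . \tag{7}
$$

It remains to convert this bound on the layer thickness into a bound on $\bar\rho$. Integration by parts gives $\bar\rho=\langle\hat\sigma\,[\,p(0)-\int|p'|q\,dx\,]\rangle$. Set $L=0.9(d+\Lambda)$, $x_1=L-d\ge0$ and $\beta=|p'(x_1)|=4p(x_1)/L$. For $q\in[0,1]$, the quantity $|p'|q-\beta q^2/2$ is at most $|p'|-\beta/2$ when $x\le x_1$, and at most $p'^2/(2\beta)$ when $x>x_1$. Integrating these bounds gives

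$$
p(0)-\int|p'|\,q\,dx\ \ge\ p(x_1)-\frac\beta2\Big(\int q^2dx-x_1\Big)-\frac{\beta L}{18}.
$$

With Eq. (7) and $\Lambda-x_1=L/9$, we obtain

$$
\bar\rho\ge\tfrac59\,\sigma p(x_1)=\tfrac59\,(0.9)^{-4}\sigma p(\Lambda)\ge0.846\,\sigma p(\Lambda).
$$

This completes the proof of Eq. (3).

For our device, $\alpha=6$ and $g=0.2$ give $\kappa<2.4$, so $\Lambda=5.0$ nm satisfies Eq. (4). Using 1 mM $=6.02\times10^{-4}$ nm⁻³, we find $\bar\rho\ge10$ mM at $d=6.8$ nm and $\bar\rho\ge5.9$ mM at $d=3.9$ nm.

These values allow for the worst possible effect of correlations, so we also derive the sharper bound that holds in Poisson–Boltzmann theory with image repulsion. In that theory $n_z=e^{-z^2U}m_z$ with $m_z=c_ze^{z\psi}$. The mean potential obeys $\psi'=-4\pi\ell_Bs$, where $s'=-\sum_z zn_z$, $s(0)=\sigma$ and $s(\infty)=0$. Since $m_z\ge n_z$,

$$
\sum_z m_z'=-4\pi\ell_Bs\sum_z zm_z\le(2\pi\ell_Bs^2)'.
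$$

Integrating from $x$ to infinity gives $\sum_z m_z\ge2\pi\ell_Bs^2$. Hence $-s'\ge2\pi\ell_Bh\,s^2$, where $h(x)=\min_z ze^{-z^2U(x)}$, and so

$$
s(x)\le\frac{\sigma\lambda}{\lambda+\int_0^xh\,dx'} .
$$

The increasing function $h$ exceeds 0.08, 0.27, 0.49, 0.71 and 0.87 at $x=0$, 0.2, 0.4, 0.6 and 0.8 nm. It follows that $\int_0^xh\,dx'\ge0.87\max(x-x_0,0)$ with $x_0=0.45$ nm. Inserting this into $\bar\rho=\int|p'|(\sigma-s)\,dx$ yields

$$
\bar\rho\ge\sigma\,p(x_0)\,F\!\Big(\frac{\lambda}{0.87(d+x_0)}\Big),\qquad F(\nu)=\int_0^\infty\frac{dw}{(1+w)^2(1+\nu w)^4}. \tag{8}
$$

The function $F$ is decreasing. With $\delta=1-\nu$, partial fractions give

$$
F=\frac{\nu}{3\delta^2}+\frac{\nu}{\delta^3}+\frac{1+3\nu}{\delta^4}+\frac{4\nu\ln\nu}{\delta^5}.
$$

From $F(0.24)>0.437$ and $F(0.40)>0.343$, the mean-field bounds are $\bar\rho\ge37$ mM at $d=6.8$ nm and $\bar\rho\ge42$ mM at $d=3.9$ nm.

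We can now find the concentration needed for a given signal. Let $\rho_*$ be any of these lower bounds on $\bar\rho$, and take a monovalent background. At fixed $c$, the left side of Eq. (3) increases with $c_{\rm app}$. Therefore, for any $y<\rho_*/3$,

$$
c\ \ge\ c_*=J_1^2\,y\,\Big(\frac{c_1}{\rho_*-3y}\Big)^3\quad\Longrightarrow\quad c_{\rm app}\ge y. \tag{9}
$$

To bound $J_1$, we replace $e^{3U}$ by $e^{1.2}$, $e^{0.6}$ and $e^{0.3}$ on the three intervals separated by $x=0.4$ and 1.2 nm. This gives $J_1\le1.78$ at $d=6.8$ nm and $J_1\le2$ at $d=3.9$ nm. Table I lists values of $y$ for which $c_*\le0.1$ nM when $c_1=10$ µM. For the sensor of Ref. [5], the equilibrium gain at 0.1 nM is at least $2\times10^7$ with all correlations included, and at least $10^8$ in mean-field theory.

**Table I. Lower bounds on the signal of a gated hBN sensor.** The entries assume $\sigma=0.15$ nm⁻² and 10 µM of monovalent salt. They apply to 0.1 nM Gd³⁺ at equilibrium, or to 0.21 nM after 1000 s of collection. The last column is the averaging time $t_m$ per $T_1$ measurement that suffices for detection, as estimated from Eq. (11).

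| $d$ (nm) | Treatment of ions | $\rho_*$ (mM) | $y$ (mM) | $ry$ (s⁻¹) | $t_m$ |
|---|---|---|---|---|---|
| 6.8 | all correlations | 10 | 2 | 70 | 100 h |
| 6.8 | mean field | 37 | 10 | 350 | 4 h |
| 3.9 | all correlations | 5.9 | 0.85 | 150 | 22 h |
| 3.9 | mean field | 42 | 11 | 2000 | 8 min |

At such low concentrations, the time needed to collect the ions also matters. The Debye length, 96 nm, is small compared with $R$. For the Gd³⁺ diffusion constant $D=6\times10^{-10}$ m²/s, the time $R^2/D$ is about 2 ms. We therefore use the quasi-steady model of diffusion to a disc [19], with the layer in equilibrium with the concentration $c_s$ just outside it. The number $N$ of collected ions per unit area obeys

$$
\frac{dN}{dt}=v\,(c-c_s),\qquad v=\frac{4D}{\pi R}=0.76\ {\rm mm/s}.
$$

The derivative $\partial N/\partial\ln c_s$ is a number variance per unit area and is positive, so $c_s$ rises monotonically toward $c$. While $c_s<c_*$, we have $dN/dt>v(c-c_*)$. Neutrality requires $N\le\sigma/3$. Thus $c_s$ has reached $c_*$ by time $t$, and $c_{\rm app}\ge y$ from then on, whenever

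$$
c\ \ge\ c_*+\frac{\sigma}{3vt}. \tag{10}
$$

For $t=1000$ s the last term is 0.11 nM, so 0.21 nM produces the signals in Table I. With $c_1=3$ µM and $t=10^4$ s, 14 pM is enough. At most $1.6\times10^5$ ions are collected, which does not deplete a microliter sample.

This performance approaches the limit set by diffusion. In the same transport model, any mechanism that binds ions at the disc has $c_s\ge0$, and hence $N\le vct$. Each ion has weight at most $p(0)=3/d$ in Eq. (1), so $G\le1+3vt/d$. For $d=6.8$ nm and $t=1000$ s, this limit is $3.4\times10^8$. The gain guaranteed at 0.21 nM is within a factor of 36 of it with all correlations included, and within a factor of about 7 in mean-field theory.

We base the readout on $T_1$, because the ODMR contrast change of Ref. [5] may include microwave absorption by the bulk liquid, which the gate would not amplify. Let $S(\tau)$ be the difference in photon counts with and without a $\pi$ pulse after a dark time $\tau$. Its mean is $n_{\rm ph}Ce^{-\Gamma\tau}$, where $n_{\rm ph}$ is the count per shot, $C$ is the contrast and $\Gamma=1/T_1$. The estimate $\Gamma=\tau^{-1}\ln[S(0)/S(\tau)]$ is insensitive to static changes of brightness, contrast or pulse fidelity. Propagating the Poisson noise of the four shots gives a variance of at most $\eta^2/t_m$ for a long averaging time $t_m$, where

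$$
\eta^2=\frac{2\,(1+e^{2\Gamma\tau})\,(2\tau+4t_0)}{n_{\rm ph}C^2\tau^2} \tag{11}
$$

and $t_0$ is the overhead per shot.

We use the measured background rate $\Gamma_0=8.9\times10^4$ s⁻¹ [5] for both depths, and assume $\tau=11$ µs, $t_0=2$ µs, $n_{\rm ph}=1$ and $C=0.2$. Then $\eta\approx1.0\times10^4$ s$^{-1/2}$. The difference between the biased and unbiased rates reaches three standard deviations at $t_m=18\eta^2/\Gamma_{\rm Gd}^2$, which gives the times in Table I. For the shallower defects in mean-field theory, the whole protocol takes about half an hour. All rows require smaller $T_1$ error bars than those of Ref. [5], and the longer times also require control of drift.

Better readout alone cannot match this result. Consider $N_s$ independent spins under a uniform solution, described by rate equations with arbitrary optical pumping, microwave population transfer and feedback. No measurement is more informative than the complete record of their jumps. Each single-quantum transition has rate $\Omega=(\Gamma_0+rc)/3$, and at most two such transitions leave any state.

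A record of duration $T$ with $M$ such jumps has likelihood proportional to $\Omega^Me^{-\Omega\Theta}$, where the total exposure time satisfies $\Theta\le2N_sT$. Its Fisher information for $\Omega$ is $\langle\Theta\rangle/\Omega$. As in related bounds for thermometry [20], the Cramér–Rao inequality at small $c$ gives

$$
\delta c\ \ge\ \frac1r\sqrt{\frac{3\Gamma_0}{2N_sT}} . \tag{12}
$$

Take $N_s=10^6$ spins on the disc and the same total time $T=2t_m+t$ as in the gated protocol. Then $3\delta c$ lies between about 15 and 180 nM for the four rows of Table I. The gated sensor thus improves on this ideal ungated sensor by a factor of about 70 or more, even when the most conservative signal bound is used.

The most demanding experimental requirement is the gate field. Pristine hBN has been reported to withstand about 1.2 V/nm [21], but flakes with vacancies throughout their thickness degraded above 0.2 V/nm [22]. Shallow implantation leaves most of the flake undamaged. Nevertheless, operation at 0.78 V/nm in water and under illumination remains to be shown. At 0.2 V/nm and $d=6.8$ nm, Eq. (8) with $F(1)=1/5$ gives $\rho_*=4.3$ mM. The mean-field gain at 0.1 nM is then still at least $5\times10^6$, but the signal would need a brighter readout than assumed here.

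The method also needs a cationic target and few competing ions. By Eq. (3), at $G=10^8$ each nanomolar of divalent impurity uses up at most about 1 mM of $\rho_*$. Monovalent salt can be handled by dilution, since $c_*\propto c_1^3$. For example, 3.2 µM Gd³⁺ in 150 mM NaCl reaches the conditions of Table I after a $1.5\times10^4$-fold dilution with pure water. The model omits excluded volume between ions, specific adsorption and losses to the channel walls. Diamagnetic electrolytes can also change the relaxation of shallow defects [23], so a biased blank containing La³⁺ or Y³⁺ should serve as a control.

In conclusion, we have shown that biasing the stripline of an hBN spin sensor can amplify its response to dilute Gd³⁺ by about seven orders of magnitude. The bound on the equilibrium signal is rigorous within the point-counterion model, and the detection level of 0.21 nM follows from standard models of diffusion and shot noise. Shallower defects and brighter readout would shorten the measurement, while liquid flow could lower the detection level further.
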